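\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\avg}[1]{\left\langle#1\right\rangle}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\eps}{\varepsilon}
\newcommand{\diverg}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\Nus}{\mathrm{Nu}}
\newcommand{\Ra}{\mathrm{Ra}}
\newcommand{\Pra}{\mathrm{Pr}}
\newcommand{\Rey}{\mathrm{Re}}

\title[No anomalous wall flux for viscosity-dependent Navier friction]{2D Navier--Stokes with viscosity-dependent Navier slip: no anomalous wall flux, and vanishing dissipation opposite a no-slip wall}
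\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a two-dimensional viscous flow carries no anomalous flux through a wall with Navier friction $\alpha^\nu=o(1/\nu)$. The estimate is local and requires only energy bounds. It gives the vanishing viscosity limit for the Boussinesq system with prescribed wall temperature in the whole range $\alpha^\nu\lesssim\nu^{-q}$, $q<1$. It also excludes anomalous dissipation in the presence of a no-slip wall: for Rayleigh--B\'enard convection between a no-slip plate and a plate with such friction, the mean dissipation of every solution tends to zero. In particular, $\Nus\lesssim\Ra^{19/40}$ if the second plate is stress-free or has a fixed slip length. By the same localization, Navier--Stokes flow driven by a constant stress over a no-slip wall has drag coefficient $O(\Rey^{-1/7})$. The earlier bounds for these two problems were $\Nus\lesssim\Ra^{1/2}$ and a drag coefficient of order one.
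\end{abstract}

\maketitle

\section{Introduction}
Let $\Omega\subset\R^2$ be a smooth, bounded, simply connected domain. We study the incompressible Navier--Stokes equations with Navier friction, coupled by buoyancy to a temperature whose values at the wall are prescribed:
\begin{equation}\label{boussinesq}
\left\{
\begin{aligned}
&\partial_tu^\nu+(u^\nu\cdot\nabla)u^\nu+\nabla p^\nu=\nu\Delta u^\nu+\theta^\nu e_2,\quad \diverg u^\nu=0&&\text{in }(0,\infty)\times\Omega,\\
&\partial_t\theta^\nu+u^\nu\cdot\nabla\theta^\nu=\mu\Delta\theta^\nu&&\text{in }(0,\infty)\times\Omega,\\
&u^\nu\cdot n=0,\quad 2(Du^\nu)_Sn\cdot\tau+\alpha^\nu u^\nu\cdot\tau=0,\quad\theta^\nu=\theta_w&&\text{on }(0,\infty)\times\partial\Omega,\\
&u^\nu(0)=u_0^\nu,\quad\theta^\nu(0)=\theta_0^\nu&&\text{in }\Omega.
\end{aligned}\right.
\end{equation}
Here $\nu\in(0,1]$ is the viscosity, $\mu=\nu/\Pra$ is the diffusivity for a fixed Prandtl number $\Pra>0$, and $(Du)_S$ is the symmetric part of $\nabla u$. The wall temperature $\theta_w$ and the friction coefficient $\alpha^\nu\geq0$ are smooth functions on $\partial\Omega$. We measure the friction by
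\begin{equation}\label{lambda}
\lambda:=\nu\left(1+\norm{\alpha^\nu}_{L^\infty}\right).
\end{equation}
For $\alpha^\nu\sim\nu^{-q}$, we have $\lambda\to0$ exactly when $q<1$. With $\kappa$ the curvature of $\partial\Omega$, the vorticity $\omega^\nu=\curl u^\nu$ satisfies (see \cite[Lemma 2.1]{clopeau})
\begin{equation}\label{vorticity}
\partial_t\omega^\nu+u^\nu\cdot\nabla\omega^\nu=\nu\Delta\omega^\nu+\partial_1\theta^\nu\text{ in }\Omega,\qquad\omega^\nu=(2\kappa-\alpha^\nu)u^\nu\cdot\tau\text{ on }\partial\Omega.
\end{equation}
The formal limit as $\nu\to0$ is
\begin{equation}\label{euler}
\left\{
\begin{aligned}
&\partial_tu+(u\cdot\nabla)u+\nabla p=\theta e_2,\quad\diverg u=0,\quad\partial_t\theta+u\cdot\nabla\theta=0&&\text{in }(0,T)\times\Omega,\\
&u\cdot n=0&&\text{on }(0,T)\times\partial\Omega.
\end{aligned}\right.
\end{equation}

Without temperature, there are two approaches to this limit. The relative energy method gives convergence to a regular Euler flow whenever $\lambda\to0$ \cite{bardos,paddick}, because the wall stress is then small by assumption. For $q=1$ and for the no-slip condition, convergence is open for general smooth data \cite{kato,nguyen}. The other approach uses uniform $L^p$ bounds for the vorticity \cite{clopeau,nussenzveig,kelliher,demmel-wiedemann}. Demmel \cite{demmel} extended it to initial vorticity in $L^p$ with $p>1$ and to $q<\min\{\frac{p-1}{2p},\frac14\}$, and deduced that the energy dissipation vanishes in this range.

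Neither approach applies once an advected quantity is pinned at the wall. As with the no-slip condition, a boundary layer of amplitude one forms, and one must decide whether the flow can draw a flux of order one out of it. The energy inequality permits such a flux, carried by eddies of size $\nu$ in Kato's layer \cite{kato}. The convergence results for the Boussinesq system with Navier friction in \cite{wang-xie,gie} prescribe the heat flux instead of the temperature, so the question does not arise there. Our first result rules out an anomalous flux for all $q<1$ and all data of finite energy.

\begin{thm}\label{main-limit}
Let $T,N\in(0,\infty)$, and let $(u^\nu,\theta^\nu)$ solve \eqref{boussinesq} with $u_0^\nu\in H$ and
$\norm{u_0^\nu}_{L^2}+\norm{\theta_0^\nu}_{L^\infty}+\norm{\theta_w}_{L^\infty}\leq N$. Set $\delta_\nu:=\lambda^{1/10}+\nu^{1/14}$.
\begin{enumerate}[label=\textup{(\roman*)}]
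\item The wall becomes insulating in the limit. For every $\phi\in C^2([0,T]\times\overline\Omega)$, not necessarily zero on $\partial\Omega$, and every $t\in[0,T]$,
\begin{equation*}
\abs{\int_\Omega\theta^\nu\phi\;dx\,\Big|_0^t-\int_0^t\int_\Omega\theta^\nu(\partial_t\phi+u^\nu\cdot\nabla\phi)\;dx\;ds}\leq C\norm{\phi}_{C^2}\delta_\nu.
\end{equation*}
\item If $(u,\theta)\in C^1([0,T]\times\overline\Omega)$ solves \eqref{euler}, then
\begin{equation*}
\sup_{t\in[0,T]}\norm{(u^\nu-u,\theta^\nu-\theta)(t)}_{L^2(\Omega)}^2\leq C\norm{(u^\nu-u,\theta^\nu-\theta)(0)}_{L^2(\Omega)}^2+C\delta_\nu.
\end{equation*}
\end{enumerate}
The constant $C$ depends only on $\Omega,T,N,\Pra$ and, in \textup{(ii)}, on $\norm{(u,\theta)}_{C^1}$.
\end{thm}

The space $H$ is defined in Section \ref{sec-notation}. No compatibility between $\theta$ and $\theta_w$ is required, and the thermal layer may be unstably stratified.

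The underlying estimate (Proposition \ref{normal-velocity}) is local near the slip wall. It therefore remains valid when another wall carries the no-slip condition and produces vorticity that we cannot control. We use this in the channel $\Pi=\T\times(0,1)$, $\T=\R/L\mathbb Z$, where all unknowns, including the pressure, are periodic in $x_1$. In Rayleigh--B\'enard convection, $\theta_w=1$ at $x_2=0$ and $\theta_w=0$ at $x_2=1$. The mean energy input and the Nusselt and Rayleigh numbers are
\begin{equation*}
\eps_\nu:=\limsup_{t\to\infty}\frac1{Lt}\int_0^t\int_\Pi\theta^\nu u_2^\nu\;dx\;ds,\qquad\Nus:=1+\frac{\eps_\nu}\mu,\qquad\Ra:=\frac1{\nu\mu}.
\end{equation*}
By the energy balance, $\eps_\nu$ is also the mean rate of dissipation, including the dissipation in the boundary layers.

\begin{thm}\label{main-convection}
Consider Rayleigh--B\'enard convection in $\Pi$ with the Navier condition of \eqref{boussinesq} on one plate and $u^\nu=0$ on the other. For all $u_0^\nu\in H$ and $0\leq\theta_0^\nu\leq1$,
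\begin{equation*}
\eps_\nu\leq C\left(\nu^{1/20}+\lambda^{1/7}\right),\qquad\Nus\leq C\left(\Ra^{19/40}+\norm{\alpha^\nu}_{L^\infty}^{1/7}\Ra^{3/7}\right),
\end{equation*}
where $C$ depends only on $L$ and $\Pra$. In particular, if $\lambda\to0$, there is no anomalous dissipation and $\Nus=o(\Ra^{1/2})$.
\end{thm}

The choice $\alpha^\nu=0$ is the classical configuration with one rigid and one stress-free plate. The energy method gives $\Nus\lesssim\Ra^{1/2}$ \cite{doering,drivas}, the so-called ultimate scaling, which corresponds to $\eps_\nu\sim1$. For two stress-free plates, Whitehead and Doering \cite{whitehead} used the enstrophy balance to reach $\Ra^{5/12}$, and Ding, Jin, Li, and Wen \cite{ding} recently obtained $\Ra^{2/5}$. The bounds for Navier plates in \cite{drivas,bleitner} and for no-slip plates in \cite{choffrut} improve on $\Ra^{1/2}$ only if the slip length or the Prandtl number grows with $\Ra$. To our knowledge, Theorem \ref{main-convection} is the first bound with an exponent below $1/2$ at fixed Prandtl number when one plate is no-slip.

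The localization also applies to the Navier--Stokes equations alone. We drive the fluid by a constant stress $\sigma>0$, that is, by an inhomogeneous Navier condition:
\begin{equation}\label{shear}
\left\{
\begin{aligned}
&\partial_tu+(u\cdot\nabla)u+\nabla p=\nu\Delta u,\quad\diverg u=0&&\text{in }(0,\infty)\times\Pi,\\
&u\cdot n=0,\quad2\nu(Du)_Sn\cdot\tau=\sigma&&\text{at }x_2=0,\\
&u=0&&\text{at }x_2=1.
\end{aligned}\right.
\end{equation}
The mean surface speed, the Reynolds number, and the drag coefficient are
\begin{equation*}
\overline U:=\liminf_{t\to\infty}\frac1{Lt}\int_0^t\int_\T u_1(s,x_1,0)\;dx_1\;ds,\qquad\Rey:=\frac{\overline U}\nu,\qquad C_f:=\frac\sigma{\overline U^2}.
\end{equation*}
The mean stress on the no-slip wall is $\sigma$, and the mean dissipation is $\sigma\overline U=C_f\overline U^3$.

\begin{thm}\label{main-shear}
For all $\nu,\sigma>0$ and all initial data in $H$, the solution of \eqref{shear} has $\overline U>0$ and
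\begin{equation*}
C_f\leq C\left(\Rey^{-1/7}+\Rey^{-1}\right),
\end{equation*}
where $C$ depends only on $L$.
\end{thm}

Bounds for stress-driven flow were computed by Tang, Caulfield, and Young \cite{tang} and proved by Hagstrom and Doering \cite{hagstrom}. They bound $C_f$ by a constant, in two as well as three dimensions. Theorem \ref{main-shear} shows that no two-dimensional solution, laminar or turbulent, attains this scaling.

We do not claim that any of our exponents is optimal. We also do not settle the inviscid limit for $q=1$, or the case where all walls are no-slip. Our argument gives no convergence of vorticity, which can fail at $q=1/2$ \cite{demmel}.

\subsection{Proof strategy}
The flux of a bounded scalar through the wall is at most a multiple of
\begin{equation}\label{flux-intro}
\frac\nu h+\frac1h\int_{\set{d<h}}\abs{u^\nu\cdot\nabla d}\;dx
\end{equation}
on time average, where $d$ is the distance to the wall and $h$ is free. If the dissipation rate is $\eps$, Poincar\'e's inequality bounds \eqref{flux-intro} by $C\eps^{1/3}$ at $h=\nu\eps^{-1/3}$. To gain a large factor, we show that vorticity of size $1/\nu$ cannot fill a layer of this width. Controlling the normal velocity through the gradient of the vorticity is the idea of \cite{whitehead}. Since the enstrophy balance is not available to us, we use truncations of the vorticity in the manner of \cite{boccardo}.

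Besides buoyancy, two sources of large vorticity must be handled. The first is the slip wall. As in \cite{nussenzveig,demmel}, we compare with solutions of a linear problem that carry the boundary values, and we borrow from \cite[Lemma 4.1]{demmel} a quadratic weight vanishing on the wall. That lemma needs a pointwise bound on the normal velocity. We avoid it by cutting the boundary values into dyadic levels, since for each bounded piece the energy dissipation suffices (Lemmas \ref{bounded-data} and \ref{barrier}). The second source is the rest of the domain, including any no-slip wall. Large vorticity occupies a small area, so little of it can cross a fixed interior strip (Lemma \ref{interior-flux}). Together, these estimates bound the vorticity in $L^1$ on every thin layer (Lemma \ref{layer-bound}), and the Biot--Savart law converts this into a bound for \eqref{flux-intro}.

\section{Notation}\label{sec-notation}
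We write $\curl v=\partial_1v_2-\partial_2v_1$. The outer unit normal is $n$, and $\tau=(-n_2,n_1)$. The space $H$ consists of the divergence-free $L^2$ vector fields that are tangent to the boundary. In the channel, we set
\begin{equation*}
\Pi_h:=\T\times(0,h),\qquad\Sigma:=\T\times\set0.
\end{equation*}
For a time interval $I=[t_0,t_1]$, we put $\avg X:=\abs I^{-1}\int_IX(t)\;dt$.

We fix a smooth $\zeta:\R\to[0,1]$ with $\zeta=0$ on $(-\infty,\frac12]$ and $\zeta=1$ on $[1,\infty)$. We also fix a smooth $\chi=\chi(x_2)$ with values in $[0,1]$ that equals $1$ on $[0,\frac12]$ and vanishes near $x_2=1$. For $h\in(0,1]$ and $m>0$, let
\begin{equation*}
\varphi_h(x_2):=1-\left(1-\frac{x_2}h\right)_+^2,\qquad\beta_m(z):=\int_0^z\min\set{(s-m)_+,m}\;ds.
\end{equation*}
Then $\varphi_h(0)=0$, $\varphi_h'(0)=2/h$, and
\begin{equation}\label{weights}
\begin{gathered}
0\leq\varphi_h'\leq2h^{-1}\mathbf 1_{\Pi_h},\qquad\varphi_h''=-2h^{-2}\mathbf 1_{\Pi_h},\\
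0\leq\beta_m'(z)\leq m\mathbf 1_{\set{z>m}},\qquad0\leq\beta_m(z)\leq mz\mathbf 1_{\set{z>m}}\leq z^2.
\end{gathered}
\end{equation}
We often use Poincar\'e's inequality in the form
\begin{equation}\label{poincare}
\norm w_{L^2(\Pi_h)}\leq h\norm{\partial_2w}_{L^2(\Pi_h)}\quad\text{if }w=0\text{ on }\Sigma.
\end{equation}
Constants $C,c>0$ may change between lines. They never depend on $\nu$ or $\alpha^\nu$.

\section{Weak and strong solutions for Navier friction}
We take for granted the standard two-dimensional theory at fixed viscosity (see \cite{clopeau,kelliher,demmel-wiedemann} for the Navier condition). For initial velocity in $H$ and bounded initial temperature, each system above has a unique global weak solution, which is continuous in time with values in $L^2$. By parabolic regularity, it is smooth up to the boundary for $t>0$. The temperature obeys the maximum principle.

\begin{lem}\label{energy}
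Under the assumptions of Theorem \ref{main-limit}, we have $\abs{\theta^\nu}\leq N$ and
\begin{equation*}
\sup_{[0,T]}\norm{u^\nu}_{L^2(\Omega)}^2+\nu\int_0^T\norm{u^\nu}_{H^1(\Omega)}^2\;dt\leq C,\qquad\nu^2\int_0^T\norm{\omega^\nu}_{L^2(\partial\Omega)}^2\;dt\leq C\lambda.
\end{equation*}
\end{lem}
\begin{proof}
Testing the momentum equation with $u^\nu$ gives
\begin{equation*}
\frac12\frac d{dt}\norm{u^\nu}_{L^2}^2+\nu\norm{\nabla u^\nu}_{L^2}^2+\nu\int_{\partial\Omega}(\alpha^\nu-\kappa)\abs{u^\nu}^2\;dS=\int_\Omega\theta^\nu u_2^\nu\;dx.
\end{equation*}
The trace inequality yields $\int_{\partial\Omega}(1+\abs\kappa)\abs{u^\nu}^2\,dS\leq\frac12\norm{\nabla u^\nu}_{L^2}^2+C\norm{u^\nu}_{L^2}^2$. Gr\"onwall's inequality then gives the first bound, together with $\nu\int_0^T\int_{\partial\Omega}(1+\alpha^\nu)\abs{u^\nu}^2\,dS\,dt\leq C$. The second bound follows from \eqref{vorticity} and $\nu^2(2\kappa-\alpha^\nu)^2\leq C\lambda\nu(1+\alpha^\nu)$.
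\end{proof}

All estimates near the slip wall concern smooth solutions on $I\times\overline\Pi$ of
\begin{equation}\label{local-system}
\left\{
\begin{aligned}
&\mathcal L\omega:=J\partial_t\omega+v\cdot\nabla\omega-\nu\Delta\omega=\diverg f&&\text{in }I\times\Pi,\\
&\diverg v=0,\quad\curl v=J\omega&&\text{in }I\times\Pi,\\
&v_2=0&&\text{on }I\times\Sigma,
\end{aligned}\right.
\end{equation}
where $J\in C^\infty(\overline\Pi)$ is positive and independent of time. Nothing is imposed at $x_2=1$. In the channel, \eqref{local-system} holds with $J=1$, $v=u^\nu$, and $f=\theta^\nu e_1$.

A curved wall reduces to the same form. The Riemann map $\Psi$ from the unit disk onto $\Omega$ extends to a diffeomorphism of the closures \cite[Theorems 3.5 and 3.6]{pommerenke}. Let $L=2\pi$ and $\Phi(x):=\Psi(e^{ix_1-x_2})$. Then $\Phi$ maps $\Pi$ conformally onto a collar of $\partial\Omega$, and $\Phi(\Sigma)=\partial\Omega$. Set $J:=\det D\Phi$, and write $F^*:=D\Phi^T(F\circ\Phi)$ for a vector field $F$. Conformality gives, for scalar $g$,
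\begin{gather*}
\diverg F^*=J(\diverg F)\circ\Phi,\qquad\curl F^*=J(\curl F)\circ\Phi,\\
\nabla(g\circ\Phi)=(\nabla g)^*,\qquad F^*\cdot\nabla(g\circ\Phi)=J(F\cdot\nabla g)\circ\Phi.
\end{gather*}
Hence \eqref{vorticity} implies \eqref{local-system} for
\begin{equation}\label{pullback}
v=(u^\nu)^*,\qquad\omega=\omega^\nu\circ\Phi,\qquad f=(\theta^\nu e_1)^*.
\end{equation}

In the next two sections, $(v,\omega,f)$ solves \eqref{local-system}, and $Z,G,K,Y$ are positive numbers with
\begin{equation}\label{sizes}
\begin{gathered}
\avg{\norm v_{H^1(\Pi)}^2}\leq Z,\qquad\avg{\norm\omega_{L^2(\Sigma)}^2}\leq G^2,\\
\sup_I\norm v_{L^2(\Pi)}\leq K,\qquad\norm{\omega(t_0)}_{L^2(\Pi)}^2\leq Y\abs I.
\end{gathered}
\end{equation}
We abbreviate $k:=(Z/\nu^2)^{1/3}$. Constants in these two sections depend only on $L$, $J$, and an upper bound for $\norm f_{L^\infty}$. In particular, they do not depend on $I$.

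\section{A priori estimates for the advection-diffusion equation}
We first bound the amount of a scalar that can be drawn from a small part of the wall. The damping term below makes the estimate uniform in $\abs I$.

\begin{lem}\label{bounded-data}
Let $\ell\in(0,\frac12]$ and $g\in C^\infty(I\times\Sigma;[0,1])$, and set $s:=\langle\norm g_{L^1(\Sigma)}\rangle$. The solution of
\begin{equation*}
\mathcal L\vartheta+\nu\ell^{-2}\vartheta=0\text{ in }I\times\Pi,\qquad\vartheta|_{\Sigma}=g,\qquad\vartheta|_{x_2=1}=0,\qquad\vartheta(t_0)=0
\end{equation*}
satisfies $0\leq\vartheta\leq1$ and
\begin{equation*}
\frac1{\ell^2}\avg{\norm\vartheta_{L^1(\Pi)}}\leq\frac{2s}\ell+3ks^{2/3}.
\end{equation*}
\end{lem}
\begin{proof}
The solution belongs to $C(I;L^2)\cap L^2(I;H^1)$ and is smooth for $t>t_0$. The maximum principle gives $0\leq\vartheta\leq1$, and therefore $\partial_2\vartheta\leq0$ at $x_2=1$. For $h\in(0,\ell]$, testing with $\varphi_h$ yields
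\begin{equation*}
\frac d{dt}\int_\Pi J\vartheta\varphi_h\;dx+\frac\nu{\ell^2}\int_\Pi\vartheta\varphi_h\;dx+\frac{2\nu}{h^2}\int_{\Pi_h}\vartheta\;dx\leq\frac{2\nu}h\int_\Sigma g\;dx_1+\frac2h\int_{\Pi_h}\vartheta\abs{v_2}\;dx.
\end{equation*}
By Young's inequality, $\vartheta\leq1$, and \eqref{poincare},
\begin{equation*}
\frac2h\int_{\Pi_h}\vartheta\abs{v_2}\;dx\leq\frac\nu{h^2}\int_{\Pi_h}\vartheta\;dx+\frac{h^2}\nu\norm{\nabla v}_{L^2(\Pi)}^2.
\end{equation*}
We absorb the first term and note that $\ell^{-2}\varphi_h+h^{-2}\mathbf 1_{\Pi_h}\geq\ell^{-2}$. Averaging in time and dividing by $\nu$, we obtain
\begin{equation*}
\frac1{\ell^2}\avg{\norm\vartheta_{L^1(\Pi)}}\leq\frac{2s}h+h^2k^3.
\end{equation*}
The case $s=0$ is trivial. Otherwise, we take $h=\min\{\ell,s^{1/3}/k\}$.
\end{proof}

Unbounded boundary values are handled by superposition.

\begin{lem}\label{barrier}
Let $\ell\in(0,\frac12]$, $m>0$, and $g\in C^\infty(I\times\Sigma)$ with $\langle\norm g_{L^2(\Sigma)}^2\rangle\leq G^2$. There is a solution $b\geq0$ of $\mathcal Lb+\nu\ell^{-2}b=0$ with $b(t_0)=0$ such that $g-b\leq m$ on $(t_0,t_1]\times\Sigma$ and
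\begin{equation}\label{barrier-mass}
\frac m{\ell^2}\avg{\norm b_{L^1(\Pi)}}\leq C\left(\frac{G^2}\ell+kG^{4/3}m^{2/3}\right).
\end{equation}
\end{lem}
\begin{proof}
For $j\geq0$, let $\vartheta_j$ be the solution of Lemma \ref{bounded-data} with boundary values $g_j:=\zeta(g/(2^jm))$, and set $b:=\sum_{j\geq0}2^jm\,\vartheta_j$. The sum is finite because $g$ is bounded. At a point where $2^im\leq g<2^{i+1}m$ with $i\geq0$, we have $g_j=1$ for $j\leq i$, so $m+b\geq2^{i+1}m>g$. Where $g<m$, the inequality $g-b\leq m$ is clear. Chebyshev's inequality gives $\langle\norm{g_j}_{L^1(\Sigma)}\rangle\leq4^{1-j}G^2/m^2$. Hence Lemma \ref{bounded-data} bounds the left-hand side of \eqref{barrier-mass} by
\begin{equation*}
C\sum_{j\geq0}\left(2^{-j}\frac{G^2}\ell+2^{-j/3}kG^{4/3}m^{2/3}\right).\qedhere
\end{equation*}
\end{proof}

\section{Vorticity and normal velocity near a slip wall}
The next lemma is the only information that we use about vorticity arriving from elsewhere.

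\begin{lem}\label{interior-flux}
For every $m>0$ and at every time,
\begin{equation*}
\int_\Pi\beta_m(\abs\omega)\abs v\;dx\leq Cm^{1/2}\norm v_{L^2(\Pi)}^{1/2}\norm v_{H^1(\Pi)}^2.
\end{equation*}
\end{lem}
\begin{proof}
By \eqref{weights} and the inequalities of H\"older and Chebyshev, the integral is at most
\begin{equation*}
m\norm\omega_{L^2}\norm v_{L^4}\abs{\set{\abs\omega>m}}^{1/4}\leq m^{1/2}\norm\omega_{L^2}^{3/2}\norm v_{L^4}.
\end{equation*}
We conclude with Ladyzhenskaya's inequality $\norm v_{L^4}^2\leq C\norm v_{L^2}\norm v_{H^1}$.
\end{proof}

\begin{lem}\label{layer-bound}
For every $\ell\in(0,\frac12]$, the layer average $M(\ell):=\ell^{-1}\langle\norm\omega_{L^1(\Pi_\ell)}\rangle$ satisfies $M(\ell)\leq C(G+A(\ell))$, where
\begin{equation*}
A(\ell):=G(k\ell)^{3/4}+(k^3\ell)^{1/4}+\left(\frac{K^{1/2}Z\ell}\nu\right)^{2/3}+(Z\ell)^{1/2}+\left(\frac{Y\ell}\nu\right)^{1/2}.
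\end{equation*}
\end{lem}
\begin{proof}
Fix $m>0$, and let $b$ be given by Lemma \ref{barrier} for $g=\omega|_\Sigma$. The difference $a:=\omega-b$ satisfies
\begin{equation*}
\mathcal La=\diverg f+\nu\ell^{-2}b,\qquad a(t_0)=\omega(t_0),\qquad a\leq\omega\text{ in }\Pi,\qquad a\leq m\text{ on }\Sigma.
\end{equation*}
Let $w:=\beta_m'(a)$. Then $0\leq w\leq m$, $w=0$ on $\Sigma$, and $\nabla a\cdot\nabla w=\abs{\nabla w}^2$. Since $a\leq\omega$, both $w$ and $\nabla w$ vanish almost everywhere outside $S:=\set{\omega>m}$, and $\abs S\leq\norm\omega_{L^2}^2/m^2$. Testing with $w\chi$ produces no boundary terms and gives
\begin{multline}\label{truncated-balance}
\frac d{dt}\int_\Pi J\beta_m(a)\chi\;dx+\nu\int_\Pi\chi\abs{\nabla w}^2\;dx\\
=\int_\Pi\beta_m(a)(v_2\chi'+\nu\chi'')\;dx-\int_\Pi f\cdot\nabla(w\chi)\;dx+\frac\nu{\ell^2}\int_\Pi bw\chi\;dx.
\end{multline}
We have $\beta_m(a)\leq\beta_m(\abs\omega)\leq\omega^2$. By Lemma \ref{interior-flux}, the first term on the right is at most $C(m^{1/2}K^{1/2}+\nu)\norm v_{H^1}^2$. The second term is at most
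\begin{equation*}
\frac\nu2\int_\Pi\chi\abs{\nabla w}^2\;dx+C\left(\frac1\nu+m\right)\abs S\leq\frac\nu2\int_\Pi\chi\abs{\nabla w}^2\;dx+C\left(\frac1{\nu m^2}+\nu\right)\norm v_{H^1}^2,
\end{equation*}
where we used $2/m\leq1/(\nu m^2)+\nu$. For the third term, we use $w\leq m$ and \eqref{barrier-mass}. Averaging \eqref{truncated-balance} over $I$ and dividing by $\nu$, we find
\begin{equation*}
\avg{\norm{\nabla w}_{L^2(\Pi_{1/2})}^2}\leq CD,\qquad D:=\frac{G^2}\ell+kG^{4/3}m^{2/3}+\frac{k^3}{m^2}+\frac{m^{1/2}K^{1/2}Z}\nu+Z+\frac Y\nu.
\end{equation*}

Wherever $\omega>3m$, either $b\geq m$, or $a\geq2m$ and hence $w=m$. By \eqref{poincare} and \eqref{barrier-mass},
\begin{equation*}
\frac1\ell\avg{\abs{\set{\omega>3m}\cap\Pi_\ell}}\leq\frac{\langle\norm b_{L^1(\Pi)}\rangle}{\ell m}+\frac{\langle\norm w_{L^2(\Pi_\ell)}^2\rangle}{\ell m^2}\leq C\frac{\ell D}{m^2}.
\end{equation*}
The same argument applies to $-\omega$, which solves $\mathcal L(-\omega)=\diverg(-f)$. Each of the six terms of $\ell D/m^2$ has the form $(X/m)^r$, where $X$ is the corresponding summand of $B:=G+A(\ell)$ and $r=2,\frac43,4,\frac32,2,2$, respectively. Therefore,
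\begin{equation*}
\frac1\ell\avg{\abs{\set{\abs\omega>3m}\cap\Pi_\ell}}\leq C\left(\frac Bm\right)^{4/3}\quad\text{for }m\geq B.
\end{equation*}
For $m<B$, the left-hand side is at most $L$. Integration in $m$ gives $M(\ell)\leq CB$.
\end{proof}

We can now improve the energy bound $\eps^{1/3}$ for \eqref{flux-intro} by a factor $R$.

\begin{prop}\label{normal-velocity}
Let $(v,\omega,f)$ be a smooth solution of \eqref{local-system}. Let $\eps>0$, $\lambda\geq\nu$, $K\geq1$, and $R\geq2$ be such that
\begin{gather}
\nu\avg{\norm v_{H^1(\Pi)}^2}\leq\eps,\qquad\nu^2\avg{\norm\omega_{L^2(\Sigma)}^2}\leq\lambda\eps,\qquad\sup_I\norm v_{L^2(\Pi)}\leq K,\label{hyp-energy}\\
\nu\norm{\omega(t_0)}_{L^2(\Pi)}^2\leq R^6\eps\abs I,\label{hyp-initial}\\
R^{10}\lambda\leq\eps^{1/3},\qquad R^{14}K\nu\leq\eps^{2/3},\qquad R^6\nu\leq\eps.\label{hyp-R}
\end{gather}
Then $h:=R\nu\eps^{-1/3}$ satisfies $h\leq\frac12$ and
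\begin{equation*}
\frac\nu h+\frac1h\avg{\norm{v_2}_{L^1(\Pi_h)}}\leq C\frac{\eps^{1/3}}R,
\end{equation*}
where $C$ depends only on $L$, $J$, and an upper bound for $\norm f_{L^\infty}$.
\end{prop}
\begin{proof}
The bounds \eqref{sizes} hold with $Z=\eps/\nu$, $G=(\lambda\eps)^{1/2}/\nu$, and $Y=R^6Z$. Then $k=\eps^{1/3}/\nu$ and $h=R/k$. Set $W:=\nu k^2=\eps^{2/3}/\nu$ and $\ell:=R^4/k$. The conditions \eqref{hyp-R} read
\begin{equation*}
G\leq WR^{-5},\qquad K\leq WR^{-14},\qquad Z\geq R^6.
\end{equation*}
Since $\nu\leq\lambda$, they also imply $h\leq\ell\leq R^{-6}\leq\frac12$. We have $(Z/\ell)^{1/2}=WR^{-2}$ and $Z\ell/\nu=R^4W$. Every summand of $A(\ell)$ is at most $WR^{-2}$, because
\begin{gather*}
G(k\ell)^{3/4}=GR^3,\qquad(k^3\ell)^{1/4}=RWZ^{-1/2},\qquad K^{1/2}Z\ell/\nu\leq W^{3/2}R^{-3},\\
Z\ell\leq Z/\ell,\qquad Y\ell/\nu=R^{10}W\leq W^2R^{-4}.
\end{gather*}
The last inequality uses $W\geq KR^{14}\geq R^{14}$.

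For $x_2<\ell$, we use
\begin{equation*}
\frac1{h+x_2}\leq\frac1{\max\set{h,x_2}}=\frac1\ell+\int_h^\ell\mathbf 1_{\set{x_2<r}}\frac{dr}{r^2},
\end{equation*}
and for $x_2>\ell$ we use the Cauchy--Schwarz inequality. Since $A(r)$ is a sum of positive powers of $r$, Lemma \ref{layer-bound} gives
\begin{align*}
\avg{\int_\Pi\frac{\abs\omega}{h+x_2}\;dx}&\leq M(\ell)+\int_h^\ell M(r)\frac{dr}r+C\left(\frac Z\ell\right)^{1/2}\\
&\leq C\left(G(1+\log R^3)+A(\ell)+WR^{-2}\right)\leq CWR^{-2}.
\end{align*}
Also, $\avg{\norm v_{H^1}}\leq Z^{1/2}\leq WR^{-2}$. Lemma \ref{biot-savart} therefore yields
\begin{equation*}
\frac1h\avg{\norm{v_2}_{L^1(\Pi_h)}}\leq ChWR^{-2}=C\frac{\eps^{1/3}}R.
\end{equation*}
Finally, $\nu/h=\eps^{1/3}/R$.
\end{proof}

\section{The vanishing viscosity limit}
The proof of Theorem \ref{main-limit} has three steps:
\begin{enumerate}
\item we construct a cutoff near the wall that the flow hardly crosses;
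\item we use it to remove the boundary condition for the temperature;
\item we insert it into the relative energy.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{main-limit}]
By Lemma \ref{energy}, the left-hand sides in (i) and (ii) are bounded by $C\norm\phi_{C^2}$ and $C$, respectively. We may thus assume that $\delta_\nu$ is small.

\textit{Step 1: There is an $\eta\in C_c^\infty(\Omega;[0,1])$ with}
\begin{equation}\label{cutoff}
\int_0^T\norm{u^\nu\cdot\nabla\eta}_{L^1(\Omega)}\;dt+\nu\norm\eta_{W^{2,1}(\Omega)}+\norm{1-\eta}_{L^2(\Omega)}\leq C\delta_\nu.
\end{equation}
Let $(v,\omega,f)$ be given by \eqref{pullback}. By Lemma \ref{energy}, $\abs f\leq C$, and there is a constant $C_0\geq1$ such that \eqref{hyp-energy} holds with $\eps=K=C_0$ on $I=[t_0,T]$ for every $t_0\in(0,T/2]$. Set $R:=(C_0\delta_\nu)^{-1}$, which is large. Then $R^{10}\lambda\leq1$ and $R^6\nu\leq R^{14}K\nu\leq1$, so \eqref{hyp-R} holds. Again by Lemma \ref{energy}, we can choose $t_0\in(0,R^{-3})$ with $\nu\norm{\omega(t_0)}_{L^2}^2\leq CR^3$. This gives \eqref{hyp-initial} for large $R$. With $h=C_0^{-1/3}R\nu$, Proposition \ref{normal-velocity} shows that
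\begin{equation*}
\frac\nu h+\frac1h\int_{t_0}^T\norm{v_2}_{L^1(\Pi_h)}\;dt\leq\frac CR.
\end{equation*}
On the initial interval, \eqref{poincare} and Lemma \ref{energy} suffice:
\begin{equation*}
\frac1h\int_0^{t_0}\norm{v_2}_{L^1(\Pi_h)}\;dt\leq Ch^{1/2}\int_0^{t_0}\norm{\nabla v}_{L^2(\Pi)}\;dt\leq C\left(\frac{ht_0}\nu\right)^{1/2}\leq\frac CR.
\end{equation*}
Define $\eta(\Phi(x)):=\zeta(x_2/h)$ in the collar and $\eta:=1$ in the rest of $\Omega$. Then
\begin{equation*}
\norm{u^\nu\cdot\nabla\eta}_{L^1(\Omega)}\leq\frac Ch\norm{v_2}_{L^1(\Pi_h)},\qquad\norm\eta_{W^{2,1}(\Omega)}\leq\frac Ch,\qquad\norm{1-\eta}_{L^2(\Omega)}^2\leq Ch.
\end{equation*}
Since $h\leq R^{-13}$, this proves \eqref{cutoff}.

\textit{Step 2: Proof of} (i). Testing the temperature equation with $\phi\eta$ gives
\begin{equation*}
\int_\Omega\theta^\nu\phi\eta\;dx\,\Big|_0^t=\int_0^t\int_\Omega\theta^\nu\left[\eta(\partial_t\phi+u^\nu\cdot\nabla\phi)+\phi\,u^\nu\cdot\nabla\eta+\mu\Delta(\phi\eta)\right]dx\;ds.
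\end{equation*}
By \eqref{cutoff} and Lemma \ref{energy}, the last two terms are bounded by $C\norm\phi_{C^2}\delta_\nu$. So is the error made by replacing $\eta$ with $1$ in the other terms.

\textit{Step 3: Proof of} (ii). Let $\tilde u:=u^\nu-u$ and $\tilde\theta:=\theta^\nu-\theta$. For the velocity, we argue as in \cite{bardos,paddick}. Subtracting the momentum equations and testing with $\tilde u$, we get
\begin{equation*}
\frac12\frac d{dt}\norm{\tilde u}_{L^2}^2=\int_\Omega\left[\tilde\theta\tilde u_2-(\tilde u\cdot\nabla u)\cdot\tilde u-\nu\nabla u^\nu:\nabla\tilde u\right]dx-\nu\int_{\partial\Omega}(\alpha^\nu-\kappa)u^\nu\cdot\tilde u\;dS.
\end{equation*}
We use $-\nabla u^\nu:\nabla\tilde u\leq\frac12\abs{\nabla u}^2-\frac12\abs{\nabla\tilde u}^2$ and $-\alpha^\nu u^\nu\cdot\tilde u\leq\frac14\alpha^\nu\abs u^2$. By the trace inequality, the curvature term is at most $\frac\nu2\norm{\nabla\tilde u}_{L^2}^2+C\nu(1+\norm{\tilde u}_{L^2}^2)$. Hence
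\begin{equation}\label{relative-velocity}
\frac d{dt}\norm{\tilde u}_{L^2}^2\leq C\left(\norm{\tilde u}_{L^2}^2+\Vert\tilde\theta\Vert_{L^2}^2+\lambda\right).
\end{equation}
Next, we test $\partial_t\tilde\theta+u^\nu\cdot\nabla\tilde\theta=\mu\Delta\theta^\nu-\tilde u\cdot\nabla\theta$ with $\tilde\theta\eta$:
\begin{align*}
\frac12\frac d{dt}\int_\Omega\tilde\theta^2\eta\;dx={}&\frac12\int_\Omega\tilde\theta^2(u^\nu\cdot\nabla\eta+\mu\Delta\eta)\;dx-\int_\Omega\tilde\theta\eta\,\tilde u\cdot\nabla\theta\;dx\\
&-\mu\int_\Omega\eta\left(\vert\nabla\tilde\theta\vert^2+\nabla\theta\cdot\nabla\tilde\theta\right)dx-\mu\int_\Omega\tilde\theta\,\nabla\theta\cdot\nabla\eta\;dx.
\end{align*}
Since $\tilde\theta$ and $\nabla\theta$ are bounded, the right-hand side is at most
\begin{equation*}
C\left(\norm{\tilde u}_{L^2}^2+\Vert\tilde\theta\Vert_{L^2}^2+\norm{u^\nu\cdot\nabla\eta}_{L^1}+\nu\norm\eta_{W^{2,1}}\right).
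\end{equation*}
We add \eqref{relative-velocity} and note that $\lambda\leq\delta_\nu$ and $\Vert\tilde\theta\Vert_{L^2}^2\leq\int_\Omega\tilde\theta^2\eta\,dx+C\delta_\nu$. Gr\"onwall's inequality and \eqref{cutoff} complete the proof.
\end{proof}

\begin{rem}
The proof is unchanged if the buoyancy term is deleted, in which case $u^\nu$ solves the system of \cite{demmel}. For $\Pra=1$ and $\theta_w=0$, the field $(u^\nu,\theta^\nu)$ is then a Navier--Stokes flow in the pipe $\Omega\times\R$ with no slip in the axial direction. Part (i) with $\phi=1$ says that its time-integrated axial drag vanishes in the limit, for every $q<1$ and every cross flow of finite energy.
\end{rem}

\section{Vanishing dissipation opposite a no-slip wall}
In this section, we omit the superscript $\nu$.

\begin{proof}[Proof of Theorem \ref{main-convection}]
The system is invariant under $(x_2,u_2,\theta)\mapsto(1-x_2,-u_2,1-\theta)$, up to a change of pressure. We may therefore assume that the Navier plate is $\Sigma$, where $\omega=-\alpha u_1$. We have $0\leq\theta\leq1$ and
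\begin{equation}\label{energy-channel}
\frac12\frac d{dt}\norm u_{L^2}^2+\mathcal D=\int_\Pi\theta u_2\;dx,\qquad\mathcal D:=\nu\norm{\nabla u}_{L^2}^2+\nu\int_\Sigma\alpha u_1^2\;dx_1.
\end{equation}
The no-slip condition at $x_2=1$ gives $\norm u_{L^2}\leq\norm{\nabla u}_{L^2}$. Consequently,
\begin{equation}\label{dissipation-controls}
\nu\norm u_{L^2}^2\leq\mathcal D,\qquad\nu\norm u_{H^1}^2\leq2\mathcal D,\qquad\nu^2\norm\omega_{L^2(\Sigma)}^2\leq\lambda\mathcal D.
\end{equation}

\textit{Step 1: Localization of the energy input.} For $h\in(0,1]$, the function $\xi_h:=x_2-\varphi_h$ vanishes on both plates and satisfies $\abs{\xi_h}\leq1$ and $\xi_h''\geq0$. Testing the temperature equation with it gives
\begin{align*}
\frac d{dt}\int_\Pi\theta\xi_h\;dx&=\int_\Pi\theta(u_2\xi_h'+\mu\xi_h'')\;dx+\mu L\xi_h'(0)\\
&\geq\int_\Pi\theta u_2\;dx-\frac2h\norm{u_2}_{L^1(\Pi_h)}-\frac{2\mu L}h.
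\end{align*}
With $\mathcal E_h:=\frac12\norm u_{L^2}^2-\int_\Pi\theta\xi_h\,dx$, we deduce from \eqref{energy-channel} that
\begin{equation}\label{localized-input}
\frac d{dt}\mathcal E_h+\mathcal D\leq\frac2h\norm{u_2}_{L^1(\Pi_h)}+\frac{2\mu L}h.
\end{equation}

\textit{Step 2: The classical bound} \cite{doering}. For $h=\nu$, \eqref{poincare} bounds the right-hand side of \eqref{localized-input} by $2(L\mathcal D)^{1/2}+C\leq\frac12\mathcal D+C$. Thus $\frac d{dt}\mathcal E_\nu+\frac12\mathcal D\leq C$. Since $\frac12\mathcal D\geq\nu(\mathcal E_\nu-L)$ by \eqref{dissipation-controls}, we also have $\frac d{dt}\mathcal E_\nu+\nu\mathcal E_\nu\leq C$. Hence there are a constant $C_0\geq1$, independent of the data, and a time $t_0>0$ with
\begin{equation*}
\sup_{t\geq t_0}\norm{u(t)}_{L^2}\leq K:=C_0\nu^{-1/2}.
\end{equation*}
Together with \eqref{energy-channel}, this also shows that
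\begin{equation*}
L\eps_\nu=\limsup_{t_1\to\infty}\frac1{t_1-t_0}\int_{t_0}^{t_1}\mathcal D\;dt\leq C.
\end{equation*}

\textit{Step 3: The gain.} Assume $\eps_\nu>0$ and set $\eps:=3L\eps_\nu$. Let $R\geq2$ satisfy \eqref{hyp-R}. By \eqref{dissipation-controls}, the hypotheses \eqref{hyp-energy} and \eqref{hyp-initial} hold on $I=[t_0,t_1]$ for all large $t_1$. We average \eqref{localized-input} over $I$ with $h=R\nu\eps^{-1/3}$, apply Proposition \ref{normal-velocity}, and let $t_1\to\infty$. As $\mathcal E_h$ is bounded in time, we obtain
\begin{equation}\label{gain}
\eps\leq C_1\frac{\eps^{1/3}}R,
\end{equation}
where $C_1$ depends only on $L$ and $\Pra$.

Now take $R:=C_2\eps^{-2/3}$. Since $\eps\leq C$, we can fix the constant $C_2\geq2C_1$ so that $R\geq2$. For this $R$, inequality \eqref{gain} is false, so one of the three conditions in \eqref{hyp-R} must fail. This means that
\begin{equation*}
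\eps^7\leq C\lambda,\quad\text{or}\quad\eps^{10}\leq C\nu^{1/2},\quad\text{or}\quad\eps^5\leq C\nu.
\end{equation*}
In each case, $\eps_\nu\leq C(\lambda^{1/7}+\nu^{1/20})$. The bound for $\Nus$ follows from $\nu=(\Pra/\Ra)^{1/2}\leq1$.
\end{proof}

The three alternatives in Step 3 come from the slip wall, the no-slip wall, and buoyancy, in this order. The last one corresponds to the exponent $2/5$ of \cite{ding}.

For stress-driven flow, the vorticity on $\Sigma$ is constant, and no comparison function is needed. If the enstrophy were too small, the vorticity would have to fall steeply from its wall value. The resulting dissipation could only be supplied from across the channel, which Lemma \ref{interior-flux} prevents.

\begin{proof}[Proof of Theorem \ref{main-shear}]
Replacing $u(t,x)$ with $\frac\nu\sigma u(\frac\nu\sigma t,x)$ changes both the viscosity and the stress to $\nu^2/\sigma$, and it leaves $\Rey$ and $C_f$ unchanged. We may thus assume $\sigma=\nu\in(0,\infty)$, that is, $\omega=-\partial_2u_1=1$ on $\Sigma$. Then
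\begin{equation*}
C_f^7\,\Rey=\nu^6\overline U^{-13},\qquad C_f\,\Rey=\overline U^{-1},
\end{equation*}
so it suffices to prove
\begin{equation}\label{surface-speed}
\overline U\geq c\min\{1,\nu^{6/13}\}.
\end{equation}

\textit{Step 1: Energy.} Let $E:=\norm u_{L^2}^2$, $Q:=\norm{\nabla u}_{L^2}^2$, and $U:=\int_\Sigma u_1\,dx_1$. The no-slip condition gives $E\leq Q$ and $\abs U\leq(LQ)^{1/2}$. The energy balance is
\begin{equation*}
\frac12E'+\nu Q=\nu U.
\end{equation*}
It implies $E'+\nu E\leq\nu L$, so $E$ is bounded and $L\overline U=\liminf_{t\to\infty}\frac1t\int_0^tQ\,ds$. It also implies
\begin{equation}\label{slow-energy}
(E^{3/2})'\leq3\nu E^{1/2}\abs U\leq C\nu Q.
\end{equation}
For $s>0$, set
\begin{equation*}
z:=\nu\int_s^{s+3/\nu}Q\;dt.
\end{equation*}
We will show that $z\geq c\min\{1,\nu^{6/13}\}$ for every $s$, which gives \eqref{surface-speed}. Assume $z\leq1$. Choose $t_0\in[s,s+1/\nu]$ and $t_1\in[s+2/\nu,s+3/\nu]$ with $Q(t_0)\leq z$ and $Q(t_1)\leq z$. By \eqref{slow-energy}, we have $E^{3/2}\leq Cz$ on $I=[t_0,t_1]$.

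\textit{Step 2: Upper bound for the truncated vorticity gradient.} Let $\beta:=\beta_{1/2}$ and $w:=\beta'(\omega)$, so that $w=\frac12$ on $\Sigma$. On $\Sigma$, the first momentum equation reads
\begin{equation*}
\partial_tu_1+\partial_1\left(p+\tfrac12u_1^2\right)=-\nu\partial_2\omega,
\end{equation*}
and therefore $U'=-\nu\int_\Sigma\partial_2\omega\,dx_1$. Testing $\partial_t\omega+u\cdot\nabla\omega=\nu\Delta\omega$ with $w\chi$ and using Lemma \ref{interior-flux}, we obtain on $I$
\begin{align*}
\frac d{dt}\left(\int_\Pi\beta(\omega)\chi\;dx-\frac U2\right)+\nu\int_\Pi\chi\abs{\nabla w}^2\;dx&=\int_\Pi\beta(\omega)(u_2\chi'+\nu\chi'')\;dx\\
&\leq C(z^{1/6}+\nu)Q.
\end{align*}
Since $0\leq\beta(\omega)\leq\abs\omega$, the expression under the time derivative is bounded in absolute value by $CQ^{1/2}$. By the choice of $t_0$ and $t_1$,
\begin{equation}\label{gradient-upper}
\mathcal G:=\nu\int_I\norm{\nabla w}_{L^2(\Pi_{1/2})}^2\;dt\leq C\left(z^{1/2}+\nu^{-1}z^{7/6}\right).
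\end{equation}

\textit{Step 3: Lower bound.} The trace inequality on $\Pi_{1/2}$ and $0\leq w\leq\abs\omega$ give
\begin{equation*}
\frac L4=\norm w_{L^2(\Sigma)}^2\leq C\left(Q^{1/2}\norm{\nabla w}_{L^2(\Pi_{1/2})}+Q\right).
\end{equation*}
We multiply by $\nu$ and integrate over $I$. As $\nu\abs I\geq1$, we find $c\leq(z\mathcal G)^{1/2}+z$. By \eqref{gradient-upper} and $z\leq1$, this yields
\begin{equation*}
c\leq z^{3/2}+\nu^{-1}z^{13/6},
\end{equation*}
which is the required lower bound for $z$.
\end{proof}

\appendix
\section{Auxiliary results}
\begin{lem}[Local Biot--Savart estimate]\label{biot-savart}
Let $v\in C^\infty(\overline\Pi)$ be divergence-free with $v_2=0$ on $\Sigma$. For $h\in(0,\frac12]$,
\begin{equation*}
\norm{v_2}_{L^1(\Pi_h)}\leq Ch^2\left(\int_\Pi\frac{\abs{\curl v}}{h+x_2}\;dx+\norm v_{H^1(\Pi)}\right),
\end{equation*}
where $C$ depends only on $L$.
\end{lem}
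\begin{proof}
Regard $g:=\curl v$ as a periodic function on $\R\times(0,1)$. Using the $x_1$-derivative of the Dirichlet Green's function of the half-plane, define
\begin{gather*}
P(x):=\int_0^1\int_\R\mathcal K(x_1-y_1,x_2,y_2)g(y)\;dy_1\;dy_2,\\
\mathcal K(s,x_2,y_2):=\frac1{2\pi}\left(\frac s{s^2+(x_2-y_2)^2}-\frac s{s^2+(x_2+y_2)^2}\right).
\end{gather*}
The integral converges absolutely, as $\mathcal K=O(\abs s^{-3})$ for large $\abs s$. The function $P$ is continuous and periodic, vanishes on $\Sigma$, and solves $\Delta P=\partial_1g$ in $\Pi$. Direct integration gives
\begin{equation*}
\int_\R\abs{\mathcal K(s,x_2,y_2)}\;ds=\frac1\pi\log\frac{x_2+y_2}{\abs{x_2-y_2}}.
\end{equation*}
For $r\in(0,1]$, we have
\begin{equation*}
\int_0^r\log\frac{x_2+y_2}{\abs{x_2-y_2}}\;dx_2\leq\frac{Cr^2}{r+y_2}.
\end{equation*}
Indeed, for $y_2\geq2r$ the integrand is at most $4x_2/y_2$, and for $y_2<2r$ the integral is at most $Cr$ by scaling. Fubini's theorem yields
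\begin{equation}\label{potential}
\norm P_{L^1(\Pi_r)}\leq Cr^2\int_\Pi\frac{\abs g}{r+x_2}\;dx.
\end{equation}
Since $\Delta v_2=\partial_1g$, the difference $v_2-P$ is harmonic in $\Pi$, and it vanishes on $\Sigma$. Odd reflection, the interior gradient estimate, and \eqref{potential} with $r=1$ give
\begin{equation*}
\abs{(v_2-P)(x)}\leq Cx_2\norm{v_2-P}_{L^1(\Pi)}\leq Cx_2\norm v_{H^1(\Pi)}\quad\text{for }x_2\leq\tfrac12.
\end{equation*}
We integrate over $\Pi_h$ and add \eqref{potential} with $r=h$.
\end{proof}

\end{document}
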